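\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\e}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bb}{\mathbf}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{On permutations with few consecutive sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By an argument of Solymosi, every permutation of $1,\dots,n$ has $\Omega(n^{3/2})$ distinct sums of consecutive terms. Konieczny asked whether the true minimum is $n^{2-o(1)}$. We show that Solymosi's bound has the correct order of magnitude once the smallest sums are set aside: for fixed $0<\e<1/2$, the least possible number of distinct sums exceeding $\e n^2$ is $\Theta(n^{3/2})$. We also find all extremal distributions of the multiplicities of the sums. In the opposite direction, we improve the local form of Solymosi's bound by a power of $n$ in $\ell^p$, for every $p>1$. Finally, we construct permutations with $O(n^{1.761})$ distinct sums in all.
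\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $a\in\Sym([n])$ be a permutation of $[n]=\{1,\dots,n\}$, and let $b_i=a_1+\dots+a_i$ for $0\le i\le n$. By an \emph{interval} we mean a pair $(i,j)$ with $0\le i<j\le n$. Its \emph{length} is $j-i$ and its \emph{sum} is $b_j-b_i$. The set of all these sums is denoted by $S(a)$.

Erd\H{o}s and Harzheim noticed that the identity permutation has only $o(n^2)$ sums, and Erd\H{o}s \cite{Erd} asked whether every permutation does. A construction of Hegyv\'ari \cite{Heg} implies that this is false, and Konieczny \cite{Kon} proved that almost all permutations have $\big((1+e^{-2})/4+o(1)\big)n^2$ sums. About the minimum much less is known. The bounds in \cite{Kon} are
\begin{equation}\label{eq:known}
\frac{n^{3/2}}{4\sqrt2}\le \min_{a\in\Sym([n])}\abs{S(a)}\le \abs{S(\id_n)}=n^{2-o(1)}.
\end{equation}
The lower bound comes from an argument of Solymosi \cite{Sol}, which works in one window of length $n$ at a time. Writing $S^k(a)=S(a)\cap(kn,(k+1)n]$, it gives
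\begin{equation}\label{eq:local}
\abs{S^{k-1}(a)}+\abs{S^k(a)}\ge\sqrt{2n}\qquad(1\le k\le (n+1)/4).
\end{equation}
Random permutations and permutations made of boundedly many progressions with bounded differences both have $n^{2-o(1)}$ sums. This led Konieczny to the following problem.

\begin{question}[{\cite[Section 6]{Kon}}]\label{q:kon}
Does every $a\in\Sym([n])$ have $n^{2-o(1)}$ distinct consecutive sums?
\end{question}

\subsection{}
Our first result is that \eqref{eq:local} is sharp up to a constant factor, simultaneously in all windows other than the first $\e n$. Away from the origin, it is therefore the lower bound in \eqref{eq:known} that is correct.

\begin{theorem}\label{thm:A}
Fix $0<\e<1/2$. For every $n$ there is $a\in\Sym([n])$ such that $\abs{S^k(a)}=O_\e(\sqrt n)$ for all $k\ge\e n$, and
\[
\min_{a\in\Sym([n])}\abs{S(a)\cap[\e n^2,\infty)}=\Theta_\e\big(n^{3/2}\big).
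\]
Moreover, for every $\eta>0$ there is $\delta>0$ such that, for all large $n$, some $a\in\Sym([n])$ has at most $n^{3/2+\eta}$ distinct sums exceeding $n^{2-\delta}$.
\end{theorem}

Instead of the small sums, one may discard an arbitrary proportion of the intervals. For $0<\rho\le1$, let $N_\rho(a)$ be the least size of a set containing the sums of at least $\rho\binom{n+1}{2}$ intervals. Thus $N_1(a)=\abs{S(a)}$, and the function $\rho\mapsto N_\rho(a)$ describes the multiplicities of the sums. No integer is the sum of more than $n$ intervals, so $\rho n/2\le N_\rho(a)\le n^2$.

\begin{theorem}\label{thm:B}
\leavevmode
\begin{enumerate}
\item[(i)] If $\rho+\rho'>1$, then $N_\rho(a)N_{\rho'}(a)=\Omega_{\rho,\rho'}(n^3)$ for all $a\in\Sym([n])$.
\item[(ii)] If $1/2<\rho<1$, then $\min_{a\in\Sym([n])}N_\rho(a)=\Theta_\rho(n^{3/2})$.
\item[(iii)] Let $f\colon(0,1)\to[1,2]$ be non-decreasing, with $f(\rho)+f(1-\rho)=3$ for all $\rho$. There are $a^{(n)}\in\Sym([n])$ such that $N_\rho(a^{(n)})=n^{f(\rho)+o(1)}$ at every continuity point $\rho$ of $f$.
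\end{enumerate}
\end{theorem}

The functions in (iii) are exactly the minimal possible profiles, up to equality almost everywhere. Indeed, suppose that $N_\rho=n^{g(\rho)+o(1)}$ along some sequence of permutations. By (i), $g$ is almost everywhere at least as large as the function $f$ in (iii) that equals $\min(g,3/2)$ on $(0,1/2)$.

\subsection{}
From \eqref{eq:local} we get $\sum_k\abs{S^k(a)}^p=\Omega(n^{1+p/2})$ for all $p\ge1$. By Theorem \ref{thm:A}, nothing better holds for the sum over $k\ge\e n$. The complete sum, however, is always larger by a power of $n$ when $p>1$. For $p>2$ this is clear, since $\abs{S^0(a)}=n$. The remaining range is covered by the next theorem.

\begin{theorem}\label{thm:C}
Fix $1<p\le2$. For every $a\in\Sym([n])$,
\[
\sum_{k\ge0}\abs{S^k(a)}^p=\Omega_p\Big(n^{1+\frac p2+\frac{(p-1)^2}{100}}\Big).
\]
\end{theorem}

So no permutation attains \eqref{eq:local} uniformly. In particular, the exponent $3/2$ in \eqref{eq:known} can be improved for any permutation whose sums do not cluster in a sparse set of windows (Corollary \ref{cor:cluster}). We have not been able to prove a gain at $p=1$, and we do not improve the lower bound in \eqref{eq:known} itself.

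\subsection{}
Theorem \ref{thm:A} says nothing about small sums, so it does not by itself answer Question \ref{q:kon}. A related construction does. Konieczny also asked whether $\abs{S(a)}=\Omega(\abs{S(\id_n)})$ for all $a$, and whether for some $\e>0$ the bound $\abs{S(a)}\le\e n^2$ forces $a$ to agree with an affine function at an unbounded number of points. All three answers are negative.

\begin{theorem}\label{thm:D}
\leavevmode
\begin{enumerate}
\item[(i)] For every $n$ there is $a\in\Sym([n])$ with $\abs{S(a)}=O(n^{\gamma})$, where $\gamma=\log17/\log5=1.7603\dots$.
\item[(ii)] For every $\e>0$ there are infinitely many $n$ and $a\in\Sym([n])$ such that $\abs{S(a)}\le\e n^2$ and, for all $\alpha,\beta\in\ZZ$, the equation $a_i=\alpha i+\beta$ has $O_\e(1)$ solutions.
\end{enumerate}
\end{theorem}

\subsection{}
The set $B=\{b_0,\dots,b_n\}$ has distinct consecutive differences, and $S(a)$ is the positive part of $B-B$. For any such set $B$ and any finite set $C$ of reals, $\abs{B+C}=\Omega(\abs B\abs C^{1/2})$; see Solymosi \cite{Sol} and Ruzsa, Shakan, Solymosi and Szemer\'edi \cite{RSSS}.

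The work closest to ours is that of Ruzsa and Solymosi \cite{RS}. They showed that this bound is attained by two \emph{different} sets with distinct consecutive differences, each a union of two progressions. Section \ref{sec:con} can be seen as a version of their example with many sets, any two of which are extremal, joined into a single permutation. They also found sets of this kind with $\abs{B+B}=O(\abs B^{1.886})$. That construction is recursive, as is ours in Section \ref{sec:all}, but it relies on a set with fewer sums than differences and does not address $B-B$.

For convex sets $B$, Schoen and Shkredov \cite{SS} proved $\abs{B-B}\ge\abs B^{8/5-o(1)}$, and Cushman, Demeter and Wu \cite{CDW} recently raised the exponent to $5/3$. The higher energy bounds behind such results fail for sets that merely have distinct consecutive differences \cite{RSSS}. Theorem \ref{thm:C} is proved instead by repeatedly resampling pairs with a given difference, a technique that goes back to Katz and Tao \cite{KT}. We use it in the entropy form of \cite{Tao}.

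\subsection*{Notation}
Asymptotic notation refers to $n\to\infty$, and subscripts list the parameters on which implied constants may depend. We put $\mu=(n+1)/2$. Random variables are printed in boldface.

\section{Zigzags with reflected digits}\label{sec:con}

\subsection{}\label{ss:zigzag}
Our permutations are modelled on the zigzag $1,n,2,n-1,\dots$, which was used in \cite{Kon} to produce \emph{many} sums. Let $h$ be an integer with $n-3\le2h\le n$. Let $x(s)$, $0\le s<2h$, be a sequence in which each of $0,\dots,h-1$ occurs once with $s$ even and once with $s$ odd. Put
\begin{equation}\label{eq:zigzag}
a_{s+1}=\mu+(-1)^s\Big(x(s)-\frac{n-1}{2}\Big)=
\begin{cases}1+x(s)&\text{if $s$ is even,}\\ n-x(s)&\text{if $s$ is odd.}\end{cases}
\end{equation}
Appending the at most three unused elements of $[n]$ gives a permutation.

\subsection{}
Let $Q\ge3$ be odd and let $m\ge1$. Suppose that $N=Q^m\le n/2$, and put $M=\floor{n/2N}$. Write $\floor{n/2}=MN+R'$. Let $R=R'$ if $R'$ is odd or zero, let $R=R'-1$ otherwise, and put $h=MN+R$. We divide $\{0,\dots,2h\}$ into the \emph{blocks}
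\[
J_t=[2Nt,2N(t+1))\quad(0\le t<M),\qquad J_M=[2NM,2h].
\]
Choose sign vectors $\sigma^0,\dots,\sigma^M\in\{\pm1\}^m$, with coordinates indexed by $0\le r<m$, subject only to $\sigma^M=(1,\dots,1)$. Let $\theta(t,t')$ be the proportion of coordinates in which $\sigma^t$ and $\sigma^{t'}$ differ.

\begin{proposition}\label{prop:con}
For any such data there is $a\in\Sym([n])$ with the following properties.
\begin{enumerate}
\item[(i)] $b_i=\mu i+O(n)$ for all $i$, with an absolute implied constant.
\item[(ii)] For all $t,t'$ and $\ell$, the number of distinct sums of intervals $(i,j)\in J_t\times J_{t'}$ of length $\ell$ is at most
\[
8\cdot32^mN^{\theta(t,t')}\ \text{ if $\ell$ is even},\qquad 8\cdot32^mN^{1-\theta(t,t')}\ \text{ if $\ell$ is odd}.
\]
\end{enumerate}
\end{proposition}

Let $d_r(s)\in\{0,\dots,Q-1\}$ be the coefficient of $Q^r$ in the base $Q$ expansion of $s$. The proof rests on the fact that an alternating sum of digits is almost determined by its endpoint.

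\begin{lemma}\label{lem:digit}
For all $i,r\ge0$,
\[
F_r(i):=\sum_{s=0}^{i-1}(-1)^sd_r(s)+\tfrac12(-1)^id_r(i)\in\{0,-\tfrac12\}+\{0,\tfrac Q2\}.
\]
\end{lemma}

\begin{proof}
We have $F_r(0)=0$ and $F_r(i)-F_r(i-1)=\frac12(-1)^i\big(d_r(i)-d_r(i-1)\big)$. The digit changes only when $i=vQ^r$ for an integer $v$. It then changes by $1-Q$ if $Q\mid v$, and by $1$ otherwise. Since $Q$ is odd,
\[
F_r(i)=\frac12\sum_{1\le v\le i/Q^r}(-1)^v-\frac Q2\sum_{1\le w\le i/Q^{r+1}}(-1)^w,
\]
and each of the two sums is $0$ or $-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:con}]
For $s\in J_t$ with $t<M$, put
\[
x(s)=tN+\frac{N-1}{2}+\sum_{r<m}\sigma^t_r\Big(d_r(s)-\frac{Q-1}{2}\Big)Q^r .
\]
In other words, we count in base $Q$ and reflect the digits at which $\sigma^t_r=-1$. Each integer in $[tN,(t+1)N)$ occurs twice, at positions which differ by the odd number $N$. For $2NM\le s<2h$, let $x(s)$ run twice through $MN,\dots,MN+R-1$ in increasing order. As $R$ is odd or zero, \eqref{eq:zigzag} defines a permutation $a$.

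For $i\in J_t$, define $E(i)$ by
\begin{equation}\label{eq:partial}
b_i=\mu i-\tfrac12(-1)^i\sum_{r<m}\sigma^t_rd_r(i)Q^r+E(i).
\end{equation}
We claim that $E(i)=O(n)$, and that $E$ takes at most $2\cdot4^m$ values on each block. The first $2Nt$ entries of $a$ split into pairs with sum $n+1$, so $b_{2Nt}=2Nt\mu$. If $t<M$, it follows that
\[
E(i)=c_t1_{i\text{ odd}}+\sum_{r<m}\sigma^t_rQ^r\big(F_r(i)-F_r(2Nt)\big)
\]
for a constant $c_t=O(n)$, and Lemma \ref{lem:digit} gives the claim. If $t=M$, put $i'=i-2NM<2N$. Then
\[
\sum_{s<i'}(-1)^ss=-\tfrac12(-1)^{i}i'-\tfrac121_{i\text{ odd}},\qquad i'=\sum_{r<m}d_r(i)Q^r+N1_{i'\ge N}.
\]
Since $x(2NM+s)=MN+s-R1_{s\ge R}$, we see that $E(i)=O(n)$, and that $E(i)$ depends only on the parity of $i$ and on which of the inequalities $i'\ge R$, $i'\ge N$ hold. This proves the claim, and (i) follows.

For (ii), let $i\in J_t$ and $j=i+\ell\in J_{t'}$. Fix the parity of $i$, the values $E(i)$ and $E(j)$, and the first $m$ carries in the base $Q$ addition of $i$ and $\ell$. There are at most $2\cdot(2\cdot4^m)^2\cdot2^m=8\cdot32^m$ ways to do so. The differences $d_r(j)-d_r(i)$, $r<m$, are now fixed. By \eqref{eq:partial},
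\[
b_j-b_i=\text{const}+\tfrac12(-1)^i\sum_{r<m}\big(\sigma^t_r-(-1)^\ell\sigma^{t'}_r\big)d_r(i)Q^r .
\]
The number of digits with a non-zero coefficient is $\theta(t,t')m$ if $\ell$ is even, and $(1-\theta(t,t'))m$ if $\ell$ is odd. Each digit takes $Q$ values.
\end{proof}

We may prescribe $m$ and $M$ in advance. Indeed, if $Q$ is the largest odd integer with $MQ^m\le n/2$, then $2MN=(1-o(1))n$, so $\floor{n/2N}=M$ for large $n$.

\section{Large sums and typical sums}\label{sec:typ}

\subsection{}
The lower bounds in Theorems \ref{thm:A} and \ref{thm:B} follow from a version of Solymosi's argument with two target sets.

\begin{lemma}\label{lem:two}
Let $a\in\Sym([n])$, let $0<\delta\le1$, and let $T,T'\subset\ZZ$ be finite. Suppose that at least $\delta n^2$ intervals $(i,j)$ satisfy $b_{j-1}-b_i\in T$ and $b_j-b_i\in T'$. Then $\abs T\abs{T'}\ge\delta^3n^3/96$.
\end{lemma}

\begin{proof}
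Discard the intervals with $a_j\le\delta n/4$. At least $\delta n^2/2$ remain. Let $P_k$ be the number of these with $b_{j-1}-b_i\in(kn,(k+1)n]$, and let $T_k,T'_k$ be the parts of $T,T'$ in that window.

The numbers $b_{j-1}$ that still occur are more than $\delta n/4$ apart, so $P_k\le12n/\delta$. Also, the pair $(b_{j-1}-b_i,b_j-b_i)$ determines $a_j$, hence $j$, hence $i$. Therefore $P_k\le\abs{T_k}(\abs{T'_k}+\abs{T'_{k+1}})$. Take the geometric mean of the two bounds and apply the Cauchy--Schwarz inequality:
\[
\delta n^2/2\le\sum_kP_k\le\sqrt{12n/\delta}\,\sqrt{2\abs T\abs{T'}}.\qedhere
\]
\end{proof}

\subsection{}
For the upper bounds we choose sign vectors that are pairwise orthogonal, or nearly so.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $\xi=(1/2-\e)/2$. If $i\le\xi n$ and $j-1\ge(1-\xi)n$, then $b_{j-1}-b_i\ge n^2/2-2\xi n^2=\e n^2$. Lemma \ref{lem:two} with $T=T'=S(a)\cap[\e n^2,\infty)$ gives the lower bound.

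For the upper bound we may assume that $n$ is large. Let $m$ be a power of $2$ with $M:=m-1>1/\e$. Let $\sigma^0,\dots,\sigma^M$ be the rows of Sylvester's Hadamard matrix of order $m$, with the constant row last. Then $\theta(t,t')=1/2$ whenever $t\ne t'$. Take $a$ from Proposition \ref{prop:con}.

An interval with sum at least $\e n^2$ has length at least $\e n>2N$, so its endpoints do not lie in one block. For each length, at most three intervals end outside the blocks. By Proposition \ref{prop:con}(ii), each length therefore contributes $O_\e(\sqrt n)$ such sums. By Proposition \ref{prop:con}(i), only $O(1)$ lengths contribute to any one window. This proves the first two assertions.

For the last one, assume that $\eta\le1$. Fix an odd $Q\ge32^{4/\eta}$ and put $\delta=\eta^2/(40\log Q)$. Let $m$ be the largest integer with $2Q^m\le n^{1-\delta}$. Then $M\le Qn^\delta$, and $m\ge\log n/(2\log Q)$ for large $n$. Choose $\sigma^0,\dots,\sigma^{M-1}$ independently and uniformly at random. By Hoeffding's inequality, the probability that $\abs{\theta(t,t')-1/2}>\eta/4$ for some $t\ne t'$ is at most
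\[
2(M+1)^2\exp(-\eta^2m/8)=O_\eta\big(n^{2\delta-5\delta/2}\big)=o(1).
\]
Fix a choice for which this does not happen. An interval with sum greater than $n^{2-\delta}$ has length greater than $2N$. Since $32^m\le N^{\eta/4}$, the number of such sums is
\[
O\big(M^2\cdot n\cdot N^{1/2+\eta/2}\big)=O_\eta\big(n^{3/2+\eta/2+2\delta}\big)=o(n^{3/2+\eta}).\qedhere
\]
\end{proof}

\subsection{}
The other profiles are obtained by letting the signs become gradually more biased along the permutation.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $T$ and $T'$ be sets realising $N_\rho(a)$ and $N_{\rho'}(a)$. At least $\rho\binom{n+1}2-n$ intervals $(i,j)$ satisfy $b_{j-1}-b_i\in T$. At least $(\rho+\rho'-1)\binom{n+1}2-n$ of these also satisfy $b_j-b_i\in T'$. Lemma \ref{lem:two} gives (i), and hence the lower bound in (ii).

For the upper bound in (ii), use the permutation built above from a Hadamard matrix, with $\e=(1-\rho)/2$. Its intervals of length at least $\e n$ form a proportion at least $\rho$ of all intervals, and they have $O_\rho(n^{3/2})$ sums.

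We turn to (iii). We first show that for each $\eta>0$ and all large $n$ there is $a\in\Sym([n])$ with
\begin{equation}\label{eq:profile}
N_{\rho-\eta}(a)\le n^{f(\rho)+\eta}\qquad\text{for all }\rho\in(\eta,1).
\end{equation}
Fix $M>3/\eta$ and put $\rho_t=\frac12(1-t/M)^2$. For $t<M$ put $\theta_t=f(\rho_t)-1$, so that $1/2=\theta_0\ge\theta_1\ge\dots\ge0$. Let the signs $\sigma^t_r$ with $t<M$ and $r<2\theta_tm$ be independent and uniformly random, and let all other signs be $+1$. By the law of large numbers, we can fix $m$ and an outcome such that $\abs{\theta(t,t')-\theta_t}\le\eta/2$ whenever $t<t'$. Take $a$ from Proposition \ref{prop:con}, with these $m$ and $M$.

Classify the intervals by the block $J_t$, $t<M$, in which they start, and by the parity of their length. Assign the segment $[\rho_{t+1},\rho_t]$ to the even class of $J_t$, and $[1-\rho_t,1-\rho_{t+1}]$ to the odd class. These segments partition $[0,1]$ and have length at most $1/M$. Up to $o(1)$, the length of each is the proportion of intervals in its class.

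Discard the intervals that lie within one block or end outside the blocks. They form a proportion $1/M+o(1)$. What remains of the even class of $J_t$ has $O_{m,M}(n^{f(\rho_t)+\eta/2})$ sums. What remains of the odd class has $O_{m,M}(n^{f(1-\rho_t)+\eta/2})$ sums, because $2-\theta_t=f(1-\rho_t)$. Taking all classes whose segments lie in $[0,\rho]$ proves \eqref{eq:profile}.

Now let $\eta\to0$ slowly with $n$. We obtain permutations $a^{(n)}$ with $N_\rho(a^{(n)})\le n^{f(\rho')+o(1)}$ whenever $\rho<\rho'$. Given $\rho''<\rho$, choose $\rho^*\in(1-\rho,1-\rho'')$. By (i),
\[
N_\rho(a^{(n)})\ge n^{3-o(1)}/N_{\rho^*}(a^{(n)})\ge n^{3-f(1-\rho'')-o(1)}=n^{f(\rho'')-o(1)}.
\]
It remains to let $\rho'$ and $\rho''$ tend to $\rho$.
\end{proof}

\section{Moments of the local counts}\label{sec:mom}

\subsection{}
In this section we prove Theorem \ref{thm:C}. Fix $1<p\le2$ and $a\in\Sym([n])$, and put
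\[
D=\{b_j-b_i:0\le i,j\le n\},\qquad L(k)=\abs{D\cap[kn,(k+2)n)}\quad(k\in\ZZ).
\]
Since $D=S(a)\cup(-S(a))\cup\{0\}$, we have $\sum_kL(k)^p=O(\sum_k\abs{S^k(a)}^p)$. The theorem is thus a consequence of the following statement.

\begin{proposition}\label{prop:mom}
Let $\delta=(p-1)/100$ and $\e=(p-1)\delta$. If $n$ is large in terms of $p$, then the inequality
\begin{equation}\label{eq:hyp}
\sum_kL(k)^p\le n^{1+p/2+p\e}
\end{equation}
is impossible.
\end{proposition}

We assume \eqref{eq:hyp} until the end of the proof. Roughly speaking, it says that typical differences have about $\sqrt n$ representations, and that few differences have many more. Starting from typical differences, we will construct about $\sqrt n$ differences with about $n$ representations each. This is incompatible with \eqref{eq:hyp} as soon as $p>1$.

\subsection{}
Let
\[
X=\{b_{j-1}:a_j>n/2\},\qquad Y=\{b_j:a_j>n/2\}.
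\]
Each of these sets has between $n/2$ and $n$ elements, which are more than $n/2$ apart. For $x=b_{j-1}\in X$ write $x^+=b_j\in Y$. As $a$ is a permutation, \emph{the gap $x^+-x$ determines $x$}.

In this section logarithms and the Shannon entropy $H$ are taken to base $n$, and $A\lesssim B$ means that $A\le B+o(1)$, where the error depends only on $p$ and $n$. For a random variable $\bb h$ with values in $D$, define
\[
\kappa(\bb h)=H(\floor{\bb h/n}),\qquad\tau(\bb h)=\EE\log L(\floor{\bb h/n}).
\]
We say that $\bb h$ \emph{shifts} a random variable $\bb z$ if $\bb z$ and $\bb z+\bb h$ both take values in $X$, or both take values in $Y$.

\begin{lemma}\label{lem:ent}
Let $\bb h$ take values in $D$.
\begin{enumerate}
\item[(i)] We have $\kappa(\bb h)+p\,\tau(\bb h)\le1+p/2+p\e$ and $H(\bb h)\lesssim3/2+\e$.
\item[(ii)] If $\bb h$ shifts $\bb z$, then $H(\bb h\mid\bb z)\lesssim\kappa(\bb h)$ and $H(\bb z\mid\bb h)\le\tau(\bb h)$.
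\item[(iii)] If $\bb h$ shifts both $\bb z$ and $\bb z'$, then $H(\bb z,\bb z',\bb h)\lesssim1+\kappa(\bb h)+\tau(\bb h)$. If in addition $H(\bb z,\bb z',\bb h)\gtrsim5/2-C\e$, then $\tau(\bb h)\lesssim1/2+(C+2)\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Jensen's inequality gives $\kappa(\bb h)+p\tau(\bb h)\le\log\sum_kL(k)^p$, which is the first bound in (i). Since $\floor{\bb h/n}$ takes $O(n)$ values, $\kappa(\bb h)\lesssim1$. Hence
\[
H(\bb h)\le\kappa(\bb h)+\tau(\bb h)\le\frac{1+p/2+p\e}{p}+\Big(1-\frac1p\Big)\kappa(\bb h)\lesssim\frac32+\e.
\]

For (ii), note that $\bb z$ and $\floor{\bb h/n}$ confine $\bb z+\bb h$ to a window of length $n$, which leaves at most two possibilities. Next, fix a value $h$ and let $k=\floor{h/n}$. If $z,z+h\in X$, put $x=z+h$ and consider $x^+-z$. If $z,z+h\in Y$, write $z=x^+$ and consider $z+h-x$. In both cases we obtain the element $h+(x^+-x)$ of $D\cap[kn,(k+2)n)$. It determines $x$, and hence $z$. So there are at most $L(k)$ possible values of $z$.

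The first bound in (iii) follows from (ii) and the chain rule. Under the additional hypothesis it gives $\kappa(\bb h)+\tau(\bb h)\gtrsim3/2-C\e$. Subtracting this from (i), we get $(p-1)(\tau(\bb h)-1/2)\lesssim(C+p)\e$.
\end{proof}

\subsection{}
Let $\bb u,\bb x$ be independent and uniform on $X$, and let $\bb y=\bb x^+$. Given $(\bb u,\bb x)$, choose $(\bb u_1,\bb x_1)\in X\times X$ and $(\bb u_2,\bb y_2)\in X\times Y$ independently and uniformly, subject to
\[
\bb u_1-\bb x_1=\bb u-\bb x,\qquad\bb u_2-\bb y_2=\bb u-\bb y.
\]
Put
\[
\bb h_1=\bb u_1-\bb u=\bb x_1-\bb x,\qquad\bb h_2=\bb u_2-\bb u=\bb y_2-\bb y,\qquad\bb w=(\bb x,\bb h_1,\bb h_2).
\]
We have $H(\bb h_1\mid\bb u,\bb x)=H(\bb u,\bb x)-H(\bb u-\bb x)$, and similarly for $\bb h_2$ with $\bb y$ in place of $\bb x$. Lemma \ref{lem:ent}(i) therefore gives
\begin{equation}\label{eq:moves}
H(\bb h_i\mid\bb u,\bb x)\gtrsim\tfrac12-\e\quad(i=1,2),\qquad H(\bb u,\bb w)\gtrsim3-2\e.
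\end{equation}
Since $\bb h_2$ shifts $\bb u$ and $\bb y$, Lemma \ref{lem:ent}(iii) with $C=1$ shows that
\begin{equation}\label{eq:tauh}
\tau(\bb h_2)\lesssim\tfrac12+3\delta.
\end{equation}

The main observation is that most of this configuration can be recovered from one point and one difference.

\begin{lemma}\label{lem:key}
The pair $(\bb x_1,\bb u_2-\bb u_1)$ determines $\bb w$.
\end{lemma}

\begin{proof}
We have
\[
\bb y_2=\bb x_1+(\bb u_2-\bb u_1)+(\bb x^+-\bb x),
\]
and the last term lies in $(n/2,n]$. The elements of $Y$ are more than $n/2$ apart, so $\bb y_2$ is determined. This gives the gap $\bb x^+-\bb x$, and hence $\bb x$. Finally, $\bb h_1=\bb x_1-\bb x$ and $\bb h_2=\bb y_2-\bb x^+$.
\end{proof}

As $\bb u_2-\bb u_1\in D$, it follows that $H(\bb w)\lesssim5/2+\e$. By \eqref{eq:moves},
\begin{equation}\label{eq:free}
H(\bb u\mid\bb w)\gtrsim\tfrac12-3\e.
\end{equation}
Let $\bb v$ be a conditionally independent copy of $\bb u$ given $\bb w$, and put $\bb s=\bb v-\bb u$. Then $\bb v$, $\bb v+\bb h_1$ and $\bb v+\bb h_2$ all lie in $X$. So $\bb s$ shifts $\bb u_1$ and $\bb u_2$, and $\bb h_2$ shifts $\bb v$. By Lemma \ref{lem:key}, the triple $(\bb x_1,\bb u_1,\bb u_2)$ determines $(\bb u,\bb w)$. Hence
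\begin{equation}\label{eq:all}
H(\bb x_1,\bb u_1,\bb u_2,\bb s)=H(\bb u,\bb w)+H(\bb u\mid\bb w)\gtrsim\tfrac72-5\e.
\end{equation}
In particular $H(\bb u_1,\bb u_2,\bb s)\gtrsim5/2-5\e$, so $\tau(\bb s)\lesssim1/2+7\delta$ by Lemma \ref{lem:ent}(iii). Together with Lemma \ref{lem:ent}(i), this yields
\begin{equation}\label{eq:s}
\kappa(\bb s)+2\tau(\bb s)\lesssim1+\tfrac p2+p\e+(2-p)\big(\tfrac12+7\delta\big)\le2+7\delta.
\end{equation}

\subsection{}
One more resampling produces the very popular differences.

\begin{proof}[Proof of Proposition \ref{prop:mom}]
Put $F=H(\bb u_1\mid\bb u_1-\bb x_1,\bb s)$. Since $\bb u_1-\bb x_1=\bb u-\bb x$,
\[
F\ge H(\bb h_1\mid\bb u,\bb x,\bb h_2,\bb s)=H(\bb h_1,\bb s\mid\bb u,\bb x,\bb h_2)-H(\bb s\mid\bb u,\bb x,\bb h_2).
\]
By conditional independence, the first term on the right equals $H(\bb h_1\mid\bb u,\bb x)+H(\bb u\mid\bb w)$. The second is at most $H(\bb v\mid\bb h_2)\le\tau(\bb h_2)$. From \eqref{eq:moves}, \eqref{eq:tauh}, \eqref{eq:free} and $\e\le\delta$ we get
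\begin{equation}\label{eq:F}
F\gtrsim\tfrac12-7\delta.
\end{equation}

Let $(\bb u_1',\bb x_1')$ be a conditionally independent copy of $(\bb u_1,\bb x_1)$ given $(\bb u_1-\bb x_1,\bb s)$, and put $\bb g=\bb u_1'-\bb u_1=\bb x_1'-\bb x_1$. Then $\bb g$ shifts $\bb x_1$, while $\bb s$ shifts $\bb u_1'$, and $H(\bb g\mid\bb x_1,\bb u_1,\bb s)=F$. By Lemma \ref{lem:ent}(ii),
\[
\kappa(\bb g)\gtrsim F\gtrsim\tfrac12-7\delta.
\]

We now estimate $H(\bb x_1,\bb u_1,\bb s,\bb g)$ in two ways. By Lemma \ref{lem:ent}(ii) and (iii), it is at most
\[
H(\bb u_1,\bb u_1',\bb s)+H(\bb x_1\mid\bb g)\lesssim1+\kappa(\bb s)+\tau(\bb s)+\tau(\bb g).
\]
On the other hand, it equals $H(\bb x_1,\bb u_1,\bb s)+F$. By \eqref{eq:all} and $H(\bb u_2\mid\bb s)\le\tau(\bb s)$,
\[
H(\bb x_1,\bb u_1,\bb s)+F\gtrsim\tfrac72-5\e-\tau(\bb s)+F.
\]
Comparing the two estimates and using \eqref{eq:s} and \eqref{eq:F}, we obtain
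\[
\tau(\bb g)\gtrsim\tfrac52-5\e+F-\kappa(\bb s)-2\tau(\bb s)\gtrsim1-19\delta.
\]
Lemma \ref{lem:ent}(i), applied to $\bb g$, now gives
\[
\tfrac12-7\delta+p(1-19\delta)\lesssim1+\tfrac p2+p\e.
\]
Hence $(p-1)/2\lesssim47\delta=0.47(p-1)$, which is false for large $n$.
\end{proof}

\subsection{}
For the total number of sums, Theorem \ref{thm:C} gives the following alternative.

\begin{corollary}\label{cor:cluster}
Let $0<\eta\le1$ and $c=\eta^2/300$, and let $n$ be large in terms of $\eta$. For every $a\in\Sym([n])$, either $\abs{S(a)}\ge n^{3/2+c}$, or the windows with $\abs{S^k(a)}>n^{1/2+c}$ together contain at least $n^{3/2-\eta}$ sums.
\end{corollary}

\begin{proof}
Suppose that neither holds, and put $p=1+\eta$. The windows with at most $n^{1/2+c}$ sums contribute at most $n^{3/2+c}n^{\eta(1/2+c)}\le n^{1+p/2+2c}$ to $\sum_k\abs{S^k(a)}^p$. The other windows contribute at most $n^{3/2-\eta}n^\eta$. This contradicts Theorem \ref{thm:C}.
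\end{proof}

\section{The total number of sums}\label{sec:all}

\subsection{}
For odd $N$, call $U\colon\ZZ\to\ZZ$ an \emph{$N$-cycle} if it has period $N$ and its increments $U(i+1)-U(i)$ over one period run through the integers of absolute value less than $N/2$. These integers sum to zero, so every ordering of them defines an $N$-cycle.

Each integer has a unique representation $5i+2z$ with $i\in\ZZ$ and $z\in\{-2,\dots,2\}$. Define
\[
\widehat U(5i+2z)=5U(i)+\abs z.
\]
For two functions $U,V$, let $\Delta_N(U,V)$ be the number of distinct pairs
\[
\big(j-i\bmod N,\ U(j)-V(i)\big),\qquad i,j\in\ZZ.
\]

\begin{lemma}\label{lem:hat}
If $U$ is an $N$-cycle, then $\widehat U$ is a $5N$-cycle. For any $U,V$ we have $\Delta_{5N}(\widehat U,\widehat V)\le17\Delta_N(U,V)$.
\end{lemma}

\begin{proof}
Adding $1$ to $5i+2z$ replaces $(i,z)$ by $(i+1,z-2)$ if $z\ge0$, and by $(i-1,z+3)$ if $z<0$. The increment of $\widehat U$ at $5i+2z$ is therefore
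\begin{equation}\label{eq:incr}
e_z+5\big(U(i\pm1)-U(i)\big),\qquad(e_{-2},\dots,e_2)=(-1,1,2,0,-2),
\end{equation}
where the sign depends only on $z$. For either sign, $U(i\pm1)-U(i)$ runs through the integers of absolute value less than $N/2$. This proves the first claim.

For the second, it suffices to check that $(z'-z,\abs{z'}-\abs z)$ takes at most $17$ values. If $zz'\ge0$, it is one of the nine points $(d,\pm d)$ with $\abs d\le2$. There are eight pairs with $zz'<0$.
\end{proof}

\subsection{}
Both parts of Theorem \ref{thm:D} follow by iterating the lemma.

\begin{proof}[Proof of Theorem \ref{thm:D}]
(i) Let $U_0=0$ and $U_{e+1}=\widehat{U_e}$. Then $U_e$ is a $5^e$-cycle taking at most $3^e$ values, so $\Delta_{5^e}(U_e,U_0)\le15^e$. By Lemma \ref{lem:hat},
\begin{equation}\label{eq:cross}
\Delta_{5^e}(U_e,U_{e'})\le17^{e'}15^{e-e'}\qquad(e'\le e).
\end{equation}

Write $h=\floor{n/2}=\sum_t5^{e_t}$, using each exponent at most four times. Partition $\{0,\dots,h-1\}$ into runs of consecutive integers of sizes $5^{e_t}$, with midpoints $c_t$. Partition $\{0,\dots,2h-1\}$ into runs $K_t$ of sizes $2\cdot5^{e_t}$. For $s\in K_t$ put
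\[
x(s)=c_t+(-1)^s\big(U_{e_t}(s+1)-U_{e_t}(s)\big).
\]
The even elements of $K_t$ represent each residue modulo $5^{e_t}$ once, and so do the odd ones. Hence \eqref{eq:zigzag} defines a permutation $a$. On each $K_t$, the quantity $b_i-\mu i-U_{e_t}(i)$ depends only on the parity of $i$.

Consider the intervals with one end in $K_t$ and the other in $K_{t'}$, where $e=e_t\ge e'=e_{t'}$. The difference of the endpoints is determined, up to $O(1)$ possibilities, by its residue modulo $5^e$. By \eqref{eq:cross}, these intervals have $O(17^{e'}15^{e-e'})$ sums. Summing over $e'\le e\le\log_5n$ gives $O(n^\gamma)$. There are only $O(n)$ other intervals.

(ii) Let $P>5$ be a prime with $P\equiv2\pmod3$, so that cubing permutes the residues modulo $P$. Let $V_0$ be a $P$-cycle with $V_0(i+1)-V_0(i)\equiv i^3\pmod P$, and let $V_{e+1}=\widehat{V_e}$. Fix $e$ with $(17/25)^e\le\e$, put $n=5^eP$, and define $a\in\Sym([n])$ by
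\[
a_{s+1}=\mu+V_e(s+1)-V_e(s)\qquad(0\le s<n).
\]
The lengths $1,\dots,n$ are distinct modulo $n$, so
\[
\abs{S(a)}\le\Delta_n(V_e,V_e)\le17^eP^2\le\e n^2.
\]

Fix $0\le s_0<5^e$ and let $s=s_0+5^et$ with $0\le t<P$. Applying \eqref{eq:incr} $e$ times gives $a_{s+1}\equiv c\pm5^e(t+c')^3\pmod P$, where $c$, $c'$ and the sign do not depend on $t$. A cubic congruence modulo $P$ has at most three solutions. Hence $a_i=\alpha i+\beta$ holds for at most $3\cdot5^e$ indices $i$.
\end{proof}

\section{Closing remarks}

\subsection{}
The exponent governing $\min_a\abs{S(a)}$ remains undetermined between $3/2$ and $\log17/\log5$. The first thing to decide is whether Theorem \ref{thm:C} extends to its endpoint.

\begin{question}\label{q:end}
Is there $c>0$ such that $\abs{S(a)}=\Omega(n^{3/2+c})$ for all $a\in\Sym([n])$?
\end{question}

By Theorem \ref{thm:B}(ii), a positive answer cannot come from an argument that still applies after a small fixed proportion of the intervals has been removed arbitrarily.

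There is a second limitation. The setting of Section \ref{sec:mom} has an analogue in $\ZZ^m$, with the cosets of $2\ZZ^m$ as windows. Take $X=Y=\{0,1\}^m$ and $x^+=(1,\dots,1)-x$. Each window contains one point of $X$, and the gaps are distinct and lie in a single window. Yet there are only $3^m$ differences. An argument that also applies to this example cannot give an exponent above $\log3/\log2=1.584\dots$.

\subsection{}
The constant that we obtain in the upper bound of Theorem \ref{thm:A} is $\exp(O(1/\e))$, while the constant in the lower bound stays bounded as $\e\to0$. The following may be more accessible than Question \ref{q:end}.

\begin{question}
Does $\displaystyle\liminf_{n\to\infty}\,n^{-3/2}\min_{a\in\Sym([n])}\abs{S(a)\cap[\e n^2,\infty)}$ tend to infinity as $\e\to0$?
\end{question}

\end{document}
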